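\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Tr{{\rm Tr}}
\def\iA{{\cal A}}

\begin{document}

\begin{center}
{\Large A short construction of quasi-orthogonal subalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The observables of a quantum system with $d$ levels lie in the algebra $M_d$ of complex $d\times d$ matrices, and its subsystems are modelled by subalgebras. Here a subalgebra always means a unital $*$-subalgebra. We give $M_d$ the inner product $\langle A,B\rangle=\Tr(A^*B)$. Subalgebras $\iA_1$ and $\iA_2$ are \emph{quasi-orthogonal} when their traceless parts $\iA_1\ominus{\mathbb C}I$ and $\iA_2\ominus{\mathbb C}I$ are orthogonal.

Let $p$ be an odd prime, let $k,n\ge1$, and write $q=p^k$. Ohno \cite{Oh} proved that the largest number of pairwise quasi-orthogonal copies of $M_q$ in $M_{q^n}$ is
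\[
N=\frac{q^{2n}-1}{q^2-1}.
\]
The purpose of this note is to give a short, self-contained proof of this theorem. The condition on $p$ cannot be dropped: for $q=n=2$ the maximum is $4$ rather than $5$ \cite{PeKa}.

The problem comes from state tomography. A family of $N$ such subalgebras spans $M_{q^n}$, so a state is determined, without redundancy, by its reductions to the corresponding subsystems. The same question for maximal Abelian subalgebras is the problem of mutually unbiased bases. Related decompositions are studied in \cite{Sz,We}, and, under the name of orthogonal decompositions of associative algebras, in \cite{Iv}.

The proof in \cite{Oh} first treats $n=2$. It partitions a four-dimensional symplectic space into planes, and exchanges the degenerate planes for a second explicit family. It then passes from $n-2$ to $n$ by means of a third family of planes and a complete set of mutually unbiased bases in dimension $q^2$. The papers \cite{Sz,We} refer to \cite{Oh} for the theorem, and we know of no other proof for general $n$.

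Our construction treats all $k$ and $n$ at once, with no induction and no mutually unbiased bases. We start from the one-dimensional subspaces of $GF(q^2)^n$, regarded as planes over $GF(q)$. On those which are degenerate, we conjugate the first non-zero coordinate. This leaves their union unchanged and makes each of them non-degenerate.

The passage from planes to subalgebras, and the idea of partitioning the union of the degenerate planes in a new way, are taken from \cite{Oh}. For $n=2$ our exchange is Andr\'e's classical replacement of the lines $y=mx$, with $m$ of a fixed norm, by the lines $y=m\bar x$ \cite{An}. Bartoli, Cossidente, Marino and Pavese \cite{BCMP} modify the same initial partition, also guided by a Hermitian form, but for even $q$ and with the opposite aim of making every plane degenerate. The contribution of this note is the observation that a single involution repairs all degenerate planes in every dimension.

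Section \ref{sect2} recalls how a non-degenerate plane gives a copy of $M_q$. Section \ref{sect3} constructs the planes and proves the theorem.

\section{Matrix subalgebras in $M_{q^n}$}\label{sect2}

Put $F=GF(q)$. As $q$ is odd, we can choose a non-square $D\in F$. Let $K=F(\theta)$ with $\theta^2=D$, a field with $q^2$ elements. The conjugation $\overline{a+b\theta}=a-b\theta$ $(a,b\in F)$ is an automorphism of $K$, and $z\bar z\in F$ for every $z\in K$. For $z=a+b\theta$ and $w=a'+b'\theta$, set
\[
[z,w]=a'b-ab'.
\]
This is the coefficient of $\theta$ in $z\bar w$. Hence, for all $m,z,w\in K$,
\begin{equation}\label{eq1}
[mz,mw]=m\bar m\,[z,w],\qquad [\bar z,\bar w]=-[z,w].
\end{equation}

Fix a non-trivial character $\chi$ of the additive group of $F$, and an orthonormal basis $(e_x)_{x\in F}$ of ${\mathbb C}^q$. The usual Weyl unitaries in $M_q$ are given by
\[
W(a+b\theta)\,e_x=\chi\bigl(b(2x+a)\bigr)\,e_{x+a}.
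\]
They satisfy the following relations.
\begin{enumerate}
\item[i.] $W(z)W(w)=\chi([z,w])\,W(z+w)$. To see this, apply both sides to $e_x$ and use
\[
b'(2x+a')+b(2x+2a'+a)=(a'b-ab')+(b+b')(2x+a+a').
\]
\item[ii.] $W(0)=I$, and so $W(z)^*=W(z)^{-1}=W(-z)$ by i.
\item[iii.] $\Tr\,W(z)=0$ for $z=a+b\theta\ne0$. If $a\neq0$, the diagonal vanishes. If $a=0$, then $2b\ne0$ and the trace is $\sum_x\chi(2bx)=0$.
\end{enumerate}

For $u,v\in K^n$, define
\[
\pi(v)=W(v_1)\otimes\cdots\otimes W(v_n)\in M_{q^n},\qquad
u\circ v=\sum_{j=1}^n[u_j,v_j].
\]
Taking tensor products in i--iii gives $\pi(0)=I$ and
\begin{equation}\label{eq2}
\pi(u)\pi(v)=\chi(u\circ v)\,\pi(u+v),\qquad \pi(v)^*=\pi(-v),
\end{equation}
as well as $\Tr\,\pi(v)=0$ for $v\neq0$. Thus $\Tr(\pi(u)^*\pi(v))=0$ whenever $u\ne v$, and the $q^{2n}$ unitaries $\pi(v)$ form an orthogonal basis of $M_{q^n}$. In particular, the $W(z)$ form a basis of $M_q$.

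\begin{lemma}\label{lem1}
Let $f:K\to K^n$ be an injective $F$-linear map. Suppose that there is a non-zero $c\in F$ with
\[
f(z)\circ f(w)=c\,[z,w]\qquad(z,w\in K).
\]
Then ${\rm span}\,\pi(f(K))$ is a subalgebra isomorphic to $M_q$.
\end{lemma}

\begin{proof}
Replacing $f$ by the map $a+b\theta\mapsto f(c^{-1}a+b\theta)$, which has the same range, we may assume that $c=1$. The assignment $W(z)\mapsto\pi(f(z))$ extends to a linear bijection from $M_q$ onto ${\rm span}\,\pi(f(K))$. By i, ii and (\ref{eq2}), it preserves products, adjoints and the identity.
\end{proof}

\section{Quasi-orthogonal subalgebras in $M_{q^n}$}\label{sect3}

We now partition the non-zero vectors of $K^n$ by planes to which Lemma \ref{lem1} applies. For $v\in K^n$, put
\[
h(v)=v_1\bar v_1+\cdots+v_n\bar v_n\in F,
\]
and let $\sigma(v)$ be obtained from $v$ by conjugating its first non-zero coordinate, with $\sigma(0)=0$. Then
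\begin{equation}\label{eq3}
\sigma(\sigma(v))=v,\qquad h(\sigma(v))=h(v).
\end{equation}

Let $P$ be the set of vectors whose first non-zero coordinate is $1$, and let $K^\times=K\setminus\{0\}$. The sets $K^\times u$ $(u\in P)$ partition $K^n\setminus\{0\}$, so $P$ has $N$ elements. For $u\in P$, define $f_u:K\to K^n$ by
\[
f_u(z)=
\begin{cases}
zu & \text{if } h(u)\neq0,\\
\sigma(zu) & \text{if } h(u)=0,
\end{cases}
\]
and put $C_u=f_u(K)$. If $u=(0,\dots,0,1,u_{j+1},\dots,u_n)$, then
\begin{equation}\label{eq4}
\sigma(zu)=(0,\dots,0,\bar z,zu_{j+1},\dots,zu_n).
\end{equation}
So $f_u$ is injective and $F$-linear in both cases.

\begin{lemma}\label{lem2}
Every non-zero vector of $K^n$ lies in exactly one $C_u$.
\end{lemma}

\begin{proof}
Let $X=\{v\ne0\,|\,h(v)=0\}$. Since $h(zu)=z\bar z\,h(u)$, the sets $K^\times u$ with $h(u)=0$ partition $X$, and those with $h(u)\ne0$ partition the remaining non-zero vectors. By (\ref{eq3}), $\sigma$ permutes $X$. Hence the sets $\sigma(K^\times u)$ with $h(u)=0$ also partition $X$.
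\end{proof}

\begin{lemma}\label{lem3}
For every $u\in P$, the space $\iA_u={\rm span}\,\pi(C_u)$ is a subalgebra isomorphic to $M_q$.
\end{lemma}

\begin{proof}
The first identity in (\ref{eq1}) gives
\[
(zu)\circ(wu)=\sum_{i=1}^n[zu_i,wu_i]=h(u)\,[z,w].
\]
If $h(u)\ne0$, Lemma \ref{lem1} applies with $c=h(u)$. Suppose that $h(u)=0$. By (\ref{eq4}), applying $\sigma$ to $zu$ and $wu$ changes just one term of the sum, from $[z,w]$ to $[\bar z,\bar w]=-[z,w]$. Therefore
\[
f_u(z)\circ f_u(w)=(h(u)-2)\,[z,w]=-2\,[z,w].
\]
Since $p$ is odd, Lemma \ref{lem1} applies with $c=-2$.
\end{proof}

The two lemmas give Ohno's theorem.

\begin{theorem}
Let $p$ be an odd prime and $k,n\ge1$. The maximal number of pairwise quasi-orthogonal subalgebras of $M_{p^{kn}}$ isomorphic to $M_{p^k}$ is
\[
N=\frac{p^{2kn}-1}{p^{2k}-1}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem3}, the $N$ subalgebras $\iA_u$ $(u\in P)$ are isomorphic to $M_q$. The traceless part of $\iA_u$ is spanned by $\pi(C_u\setminus\{0\})$. By Lemma \ref{lem2}, these spanning sets are disjoint subsets of an orthogonal basis, so the $\iA_u$ are pairwise quasi-orthogonal.

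Conversely, the traceless parts of pairwise quasi-orthogonal copies of $M_q$ are mutually orthogonal subspaces of dimension $q^2-1$ in a space of dimension $q^{2n}-1$. There can be at most $N$ of them.
\end{proof}

\begin{example}
Take $q=3$, $n=2$ and $D=-1$. The set $P$ consists of $(0,1)$ and the nine vectors $(1,m)$ with $m\in K$. For $m=a+b\theta$, the value $h(1,m)=1+a^2+b^2$ vanishes exactly when $a$ and $b$ are both non-zero. The ten quasi-orthogonal copies of $M_3$ in $M_3\otimes M_3$ are therefore $I\otimes M_3$ and
\begin{align*}
&{\rm span}\{W(z)\otimes W(mz)\,|\,z\in K\}, && m\in\{0,\pm1,\pm\theta\},\\
&{\rm span}\{W(\bar z)\otimes W(mz)\,|\,z\in K\}, && m\in\{1\pm\theta,\,-1\pm\theta\}.
\end{align*}
\end{example}

\end{document}
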